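\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,parskip}

\newtheorem{bigDefinition}{Definition}
\newtheorem{bigTheorem}{Theorem}
\renewcommand{\thebigTheorem}{\Alph{bigTheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ot}{\otimes}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\newcommand{\CU}{{\Cup}}
\newcommand{\CA}{{\Cap}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{A Direct Proof of the Basis Theorem for the Clifford BMW Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

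\begin{document}

\begin{abstract}
In this paper we give a short skein-theoretic proof of Bergquist's theorem that the endomorphism algebras of the Clifford BMW supercategory are free of rank $2^n(2n-1)!!$. The only result quoted in the proof is the classical basis theorem for the BMW category. Closed diagrams are evaluated by a recursion which cancels two dots at a time, and linear independence follows from diagonal dominance. The argument covers every $q\ne 0,\pm1$. We also shorten the diagrammatic description of the associated quantum subgroups of types B, C and D.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that the Clifford BMW supercategory has the expected size. The category is obtained from the Dubrovnik skein category by adding an odd dot which squares to one and slides under crossings. It is easy to find a spanning set. The problem is to show that the relations force no further collapse.

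Categories of this kind come from conformal embeddings. Liu \cite{Liu} constructed a continuous family interpolating the quantum subgroups of $\mathfrak{sl}_N$ at levels $N\pm2$, and Edie-Michell and Snyder \cite{ES} did the same at level $N$. Bergquist \cite{B} introduced the Clifford BMW supercategories to treat types B, C and D. The main result of \cite{B} is the basis theorem, also called Deligne interpolation there. Its proof maps the category to the quantum subgroups of type C and proves fullness from a classification of subalgebras. It then computes dimensions in the target, using abelian ideals of root systems and identities for shifted tableaux, and interpolates. We know of no other proof.

Our proof stays inside the skein theory and needs none of these ingredients. To evaluate a closed diagram, we follow a strand out of the highest dot and cancel that dot against the next one we meet. This rule respects the relations mainly because the anticommutator of two dots commutes with the crossing. Once closed diagrams have values, the natural Gram matrix has diagonal blocks $\delta$, the loop value, and its other blocks are unitary or zero. Since $\delta$ has a pole at $q=1$, the matrix is generically invertible.

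Fix $\sigma,\epsilon\in\{\pm1\}$. Put $z=q-q^{-1}$ and $R_0=\C[q^{\pm1},z^{-1}]$, and let
\[
\theta=\sigma i q^{-\epsilon},\qquad \beta=\epsilon q^{\epsilon},\qquad \kappa=\beta\theta=\sigma\epsilon i,\qquad \delta=1+\frac{\theta-\theta^{-1}}{z}.
\]
Thus $\beta-\beta^{-1}=z$ and $\kappa^2=-1$. We write $t,\cu,\ca$ for the crossing, cup and cap of the category $\K=BMW(q,\theta)$, and $f_j$ for $f$ with $j-1$ strands placed on its left.

\begin{bigDefinition}[\cite{B}]
The Clifford BMW supercategory $CW=CW(\sigma,\epsilon)$ is the $R_0$-linear monoidal supercategory obtained from the even category $\K$ by adjoining an odd morphism $v:1\to1$ with
\[
\text{\rm(Rotate) }\ v_1\cu=\kappa\, v_2\cu,\qquad
\text{\rm(Half Braid) }\ v_1t=tv_2,\qquad
\text{\rm(Cancel) }\ v^2=1 .
\]
\end{bigDefinition}

\begin{remark}
(Rotate) says that $v^*=-\sigma\epsilon i\,v$. Hence $v^{**}=-v$, and $CW$ is automatically superpivotal. The definition in \cite{B} prints this scalar as $-\sigma i$, while the formula in the Twist Lemma of \cite{B} gives $-\sigma\epsilon i$. The latter is forced: with $-\kappa$ in place of $\kappa$, the skein relation applied to $v_1\cu$ gives $2z\,v_1\cu=0$.
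\end{remark}

\begin{bigTheorem}\label{basis}
For all $\sigma,\epsilon$ and $n$, the $R_0$-module $\End_{CW}(n)$ is free of rank $2^n(2n-1)!!$. The same holds after any extension of scalars. In particular $\dim\End_{CW_q}(n)=2^n(2n-1)!!$ for every complex $q\ne0,\pm1$.
\end{bigTheorem}

The theorem of \cite{B} is the case of the localization $R=R_0[(q^4+1)^{-1}]$ and of specializations with $q^8\ne0,1$. Theorem~\ref{basis} is proved in Sections~\ref{prelim} and~\ref{cw}.

Conformal embeddings play no part in that proof, but the link with them can also be shortened. Consider the embeddings $\mathcal V(\mathfrak g,\ell)\subset\mathcal V(\mathfrak{so}(W),1)$ below, where $V$ is the defining representation, $r\ge2$ and $N\ge5$.\footnote{Two entries differ from those printed in \cite{B}. In the second row the level is $r$ and $\dim W=r(2r+3)$. In the third row $q$ is the square of the printed value, as $q^{N-1}=\theta=iq$ requires. For $N=3,4$ this gives $q^8=1$, which is excluded in \cite{B}.}
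\[
\begin{array}{c|c|c|c|c}
\mathfrak g&\ell&W&q&(\sigma,\epsilon)\\\hline
\mathfrak{sp}_{2r}&r+1&S^2V&e^{2\pi i/(8r+8)}&(-1,1)\\
\mathfrak{sp}_{2r+2}&r&\Lambda^2_0V&e^{2\pi i/(8r+8)}&(-1,-1)\\
\mathfrak{so}_N&N-2&\Lambda^2V&e^{2\pi i/(4N-8)}&(1,-1)
\end{array}
\]
Let $\cC=\cC(\mathfrak g,\ell)$, without the spinor modules in the last row. Let $A\in\cC$ be the \'etale algebra of the embedding, and $\cC_A/\gamma$ the fermion condensation of its module category. In the first two rows put $\cE=CW_q(\sigma,\epsilon)$. In the last row let $\cE=SCW_N(q)$ be the pivotal extension of $CW_q(1,-1)$ by an even vertex $S:N\to0$ with two relations. (Braid) lets a strand be pulled across $S$, and (Split) says that $S^*S$ is the antisymmetrizer $P\in\K(N,N)$. A bar denotes the quotient by negligible morphisms, and $Ab$ adjoins direct sums and images of even idempotents.

\begin{bigTheorem}\label{embed}
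There is a full, dominant, even superpivotal functor $\Phi:\cE\to\cC_A/\gamma$. It induces equivalences $Ab(\overline{\cE})\simeq\cC_A/\gamma$ and $Ab(\overline{\cE[0]})\simeq\cC_A$.
\end{bigTheorem}

This statement is also due to Bergquist. In Section~\ref{modules} we deduce fullness, in all three rows at once, from the fact that a free fermion algebra is generated by its fermions.

\section*{Acknowledgments}
The category, the form of its spanning set and the functor $\Phi$ come from \cite{B}. The picture of dots attached to a back wall is in \cite{B,ES}. The closest precedent for our method is \cite{Liu}, where a different skein theory is shown to be consistent by building a partition function from the HOMFLY-PT polynomial. Our induction is in the tradition of \cite{LM,Ka} and of the diamond lemma \cite{Be}. Passing from a link invariant to a basis through a Gram matrix with dominant diagonal is an idea of Morton and Traczyk; see \cite[\S4]{Mo}.

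\section{Preliminaries}\label{prelim}

Diagrams are read upwards. We write $1_n$ for $n$ parallel strands, and we omit identity strands on the right. As in \cite{BE}, $f\ot g$ means $(f\ot1)(1\ot g)$, so the left factor is the higher one.

\subsection{Skein theory of types B, C and D}

The module $\K(m,n)$ is spanned over $R_0$ by framed unoriented tangles with $m$ bottom and $n$ top endpoints. With $e=\cu\ca$, the relations are
\[
t-t^{-1}=z(1-e),\qquad t\cu=\theta^{-1}\cu,\qquad \ca t=\theta^{-1}\ca,\qquad \ca\cu=\delta .
\]
In $t$, the strand starting at the bottom left passes over. Call a tangle \emph{layered} if it has no closed components and its arcs are unknotted and lie at distinct depths.

\begin{theorem}[{\cite[\S2 and Theorem 4.2]{Mo}, \cite[Theorem 1.2]{GRS}}]\label{MT}
Choose one layered tangle for each perfect matching of the $m+n$ endpoints. These tangles form a basis of $\K(m,n)$. In particular $\K(0,0)=R_0$.
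\end{theorem}

We use the tangles
\[
b_j=t_1^{-1}\cdots t_{j-1}^{-1},\qquad c_j=t_{j-1}\cdots t_2\,\cu,\qquad
\CU=(1\ot\cu\ot1)\cu,\qquad \CA=\ca(1\ot\ca\ot1).
\]
The braid $b_j$ carries strand $j$ to position $1$ in front of the others. The tangle $c_j$ inserts a cup in front of the others, with ends in positions $1$ and $j$.

\begin{lemma}[Front Strand Lemma]\label{front}
For $n\ge2$, every element of $\K(m,n)$ is uniquely of the form
\[
\sum_{j=2}^n c_jF_j'+\sum_{j=1}^m(1\ot F_j)\,b_j,\qquad F_j'\in\K(m,n-2),\quad F_j\in\K(m-1,n-1).
\]
\end{lemma}

\begin{proof}
Let $F_j'$ and $F_j$ run over layered bases. This gives one layered tangle for each matching, with the arc through the first top endpoint in front. Apply Theorem~\ref{MT}.
\end{proof}

\subsection{Dotted tangles}

A dotted diagram can be recorded as an ordinary tangle. Cut the strand at each dot. Lead the two new ends side by side to the left, behind everything else, and then down to the bottom, with higher dots ending further left.

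Formally, let $\cP_k(m,n)$ be a copy of $\K(2k+m,n)$, and put $\cP(m,n)=\bigoplus_k\cP_k(m,n)$. For $f\in\cP_k(m,n)$, write $\hat f$ for the corresponding element of $\K$, and $|f|=k$ for its number of dots. Define
\begin{equation}\label{ops}
\widehat{gf}=\hat g\,(1_{2|g|}\ot\hat f),\qquad
\widehat{f\ot1}=\hat f\ot1,\qquad
\widehat{1\ot f}=(1\ot\hat f)\,b_{2|f|+1}.
\end{equation}
Then $\cP$ is a category containing $\K=\cP_0$, and $-\ot1$ and $1\ot-$ are commuting functors. The dot $v\in\cP_1(1,1)$ is given by $\hat v=1\ot\ca$. The following statements are isotopies of tangles:
\begin{itemize}
\item the interchange law holds for $f\ot g$ when $f$ or $g$ is undotted;
\item $v_1t=tv_2$;
\item $b_{d+1}(x\ot1)=1\ot x$ for $x\in\cP(0,d)$.
\end{itemize}
Let $u=v_1\cu$ be the dotted cup, and let $u^k$ be its $k$th tensor power. Since $\widehat{u^k}=1_{2k}$, every $f\in\cP_k(m,n)$ equals $F(u^k\ot1_m)$ for a unique undotted $F$, namely $\hat f$. Bending up the two leftmost legs of $F$ shows that
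\begin{equation}\label{top}
\text{each $g\in\cP_k(n,0)$ with $k\ge1$ equals $\ca v_1g'$ for a unique $g'\in\cP_{k-1}(n,2)$.}
\end{equation}
For undotted $F$, $x\in\cP(0,d)$ and $w\in\cP(0,n)$, the third isotopy gives
\begin{equation}\label{pull}
(1\ot F)\,b_{d+j}\,(x\ot w)=(1\ot f)\,b_jw,\qquad f=F(x\ot1_{n-1}).
\end{equation}
Lemma~\ref{front} therefore says that, for $n\ge2$, every element of $\cP(0,n)$ is uniquely of the form
\begin{equation}\label{normal}
\sum_{j=2}^nc_jx_j+\sum_{m\ge0}\ \sum_{a\in\{0,1\}}(1\ot f_{m,a})(t^{-a}u\ot u^m),
\end{equation}
with $x_j\in\cP(0,n-2)$ and $f_{m,a}\in\cP(2m+1,n-1)$. In words, the front strand runs either to another endpoint or to one side of a dot.

\section{The Clifford BMW Supercategories}\label{cw}

\subsection{The relations}

Put $Z=v_1v_2+v_2v_1\in\cP(2,2)$, and consider the four relators
\[
\rho_0=\ca u,\qquad \rho_1=(t^{-1}-\beta^{-1})u,\qquad \rho_2=(v_1^2-1)\cu,\qquad \rho_3=Z\,t_2(\cu\ot\cu).
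\]
Give them weights $1,1,2,2$. An \emph{instance} of a relator $\rho$ is a morphism $g(1_a\ot\rho\ot1_{a'})h$, and its \emph{weight} is the weight of $\rho$ plus $|g|+|h|$. Let $\cI_k$ be the span of the instances of weight at most $k$, and let $\cI=\bigcup_k\cI_k$. By the isotopies above, an instance with source $0$ can be written as
\begin{equation}\label{inst}
F\,(u^l\ot\rho\ot u^m),\qquad F\text{ undotted}.
\end{equation}
Since $v_2\cu=t^{-1}v_1t\cu=\theta^{-1}t^{-1}u$, we have $v_1\cu-\kappa v_2\cu=-\beta\rho_1$. We also have
\begin{equation}\label{nest}
t_1t_2(\cu\ot\cu)=\CU=t_3t_2(\cu\ot\cu).
\end{equation}
So, by bending legs, $\ca v_2-\kappa\ca v_1$, $v^2-1$ and $Z$ are instances of $\rho_1,\rho_2,\rho_3$, of weights $1,2,2$. Conjugating $Z$ by $t_2,t_3,\dots$ gives each $v_1v_j+v_jv_1$, and hence
\begin{equation}\label{super}
(1\ot f)\,v_1\equiv(-1)^{|f|}\,v_1(1\ot f)\pmod{\cI_{|f|+1}}.
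\end{equation}

\begin{lemma}\label{present}
$CW\cong\cP/\cI$.
\end{lemma}

\begin{proof}
By \eqref{super}, the super interchange law holds on generators of $\cP/\cI$. So this quotient is a monoidal supercategory. It satisfies the three defining relations, and thus receives a functor from $CW$.

In $CW$, (Half Braid) gives $b_3(u\ot1)=1\ot u$. Hence the map $\cP\to CW$ given by $f\mapsto\hat f(u^{|f|}\ot1_m)$ respects the operations \eqref{ops}. It kills $\rho_1,\rho_2,\rho_3$. It also kills $\rho_0$, because $\ca v_1\cu=\kappa\ca v_2\cu=\kappa^2\ca v_1\cu$ in $CW$. The two functors are inverse on generators.
\end{proof}

The next lemma contains the main computation. Write $\approx$ for congruence modulo instances of $\rho_1$ and $\rho_2$ of weight at most $2$. Put
\[
\zeta=t_2^{-1}\rho_3=(v_1v_3+v_3v_1)(\cu\ot\cu).
\]

\begin{lemma}\label{local}
We have $Z\cu\approx0$ and $tZ\approx Zt$. For each $1\le j\le4$ there is an undotted $G$ with $b_j\rho_3\approx(1\ot G)\zeta$.
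\end{lemma}

\begin{proof}
First, $Z\cu\approx(\kappa^{-1}v_1^2+\kappa v_2^2)\cu\approx0$. Next, $t^{-1}v_1=v_2t^{-1}$ and the skein relation give
\[
D:=tv_1-v_2t=z(v_1-v_2-ev_1+v_2e).
\]
Using $v_1t=tv_2$, we find
\[
tZ-Zt=Dv_2+v_1D=z\bigl[(v_1^2-v_2^2)+(v_2ev_2-v_1ev_1)+(v_1v_2e-ev_1v_2)\bigr].
\]
Now $v_2e\approx\kappa^{-1}v_1e$ and $ev_2\approx\kappa ev_1$. Thus $v_2ev_2\approx v_1ev_1$ and $v_1v_2e\approx\kappa^{-1}e\approx ev_1v_2$. Hence $tZ\approx Zt$.

With \eqref{nest}, this yields $t_1\rho_3\approx t_3\rho_3$, and so $t_1^{-1}\rho_3\approx t_3^{-1}\rho_3$. Therefore
\begin{gather*}
b_1\rho_3=t_2\zeta,\qquad b_2\rho_3\approx t_3^{-1}t_2\zeta,\qquad b_3\rho_3=t_1^{-1}\zeta\approx\beta^{-1}\zeta,\\
b_4\rho_3\approx t_1^{-1}t_2^{-1}t_1^{-1}\rho_3=t_2^{-1}b_3\rho_3\approx\beta^{-1}t_2^{-1}\zeta.\qedhere
\end{gather*}
\end{proof}

\subsection{A spanning set}

Let $\cB_0$ consist of the empty diagram. For even $n\ge2$, put
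\[
\cB_n=\{\,v_1^a\,c_j\,x\ :\ a\in\{0,1\},\ 2\le j\le n,\ x\in\cB_{n-2}\,\}.
\]
The family $\cB_{2n}$ has $2^n(2n-1)!!$ members. They correspond to matchings with at most one dot on each arc.

\begin{proposition}\label{span}
For even $n$, every $x\in\cP_k(0,n)$ is congruent modulo $\cI_k$ to a linear combination of members of $\cB_n$ with at most $k$ dots.
\end{proposition}

\begin{proof}
We induct on $k$, and then on $n$. The case $k=n=0$ is Theorem~\ref{MT}. If $n=0<k$, then $x=\ca v_1y$ by \eqref{top}. By induction we may take $y\in\cB_2=\{\cu,u\}$, and then $x\equiv0$ or $x\equiv\delta$.

If $n\ge2$, use \eqref{normal}. The terms $c_jx_j$ are covered by the induction on $n$. By $\rho_1$ and \eqref{super}, each other term is congruent to $v_1y$ with $|y|=k-1$. Reduce $y$ by induction, and cancel $v_1^2$ where it appears.
\end{proof}

\subsection{Consistency}

We define linear maps $\omega:\cP(0,0)\to R_0$ and $\varphi:\cP(0,2)\to R_0$ together, by induction on the number of dots. On $\K(0,0)=R_0$, let $\omega$ be the identity. Then set
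\begin{gather}
\omega(\ca v_1y)=\varphi(y),\qquad \varphi(\cu x)=0,\label{def1}\\
\varphi\bigl((1\ot f)(t^{-a}u\ot h)\bigr)=(-1)^{|f|}\beta^{-a}\,\omega\bigl(\ca(1\ot f)(\cu\ot h)\bigr),\label{def2}
\end{gather}
where $a\in\{0,1\}$ and $h=u^m$. This is well defined, by the uniqueness in \eqref{top} and \eqref{normal}. Formula \eqref{def2} then holds for every $h$, since $\hat h$ can be absorbed into $f$. The zigzag identity $h=(1\ot\ca)(\cu\ot h)$ further gives, for all $f$ and $h$,
\begin{equation}\label{def3}
\varphi\bigl((1\ot f)\,v_1h\bigr)=(-1)^{|f|}\,\omega\bigl(\ca(1\ot f)h\bigr).
\end{equation}

\begin{proposition}\label{consistent}
The map $\omega$ vanishes on $\cI$. Hence $\End_{CW}(0)$ is free on the empty diagram.
\end{proposition}

\begin{proof}
The second claim follows from the first and Proposition~\ref{span}. We have $\cI_0=0$. Assume that $\omega$ vanishes on $\cI_{k-1}$. We show that it vanishes on $\cI_k$ in two steps. In each step we treat $\rho_0,\rho_1,\rho_2,\rho_3$ in this order, so that the earlier cases are available in the later ones.

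\emph{Step 1: $\varphi(y)=0$ for every instance $y\in\cP(0,2)$ of weight at most $k-1$.}

Write $y$ as in \eqref{inst}, and expand $F$ by Lemma~\ref{front}. If the front strand runs to the other top endpoint, then $\varphi(y)=0$ by \eqref{def1}.

Suppose it runs to one of the factors $u$. By \eqref{pull}, $y=(1\ot f)(t^{-a}u\ot h)$, with $\rho$ inside $f$ or inside $h$. All terms of $\rho$ have the same parity. So \eqref{def2} expresses $\varphi(y)$ as $\omega$ of an instance of weight at most $k-2$, which is zero.

Otherwise the front strand runs to the $j$th leg of $\rho$, and $y=(1\ot f)(b_j\rho\ot u^m)$. Put
\[
L(x)=\varphi\bigl((1\ot f)(x\ot u^m)\bigr),\qquad
M(x)=(-1)^{|f|}\omega\bigl(\ca(1\ot f)(x\ot u^m)\bigr).
\]
We must show that $L(b_j\rho)=0$. By \eqref{def3},
\begin{equation}\label{LM}
L\bigl((1\ot g)v_1h\bigr)=(-1)^{|g|}M\bigl((1\ot g)h\bigr).
\end{equation}
\begin{itemize}
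\item[$\rho_0$:] This relator has no legs.
\item[$\rho_1$:] We have $L(\rho_1)=0$ by \eqref{def2}. From $t^{-2}=1-zt^{-1}+z\theta e$ and $z+\beta^{-1}=\beta$ we get $b_2\rho_1=-\beta\rho_1+z\theta\,\cu\rho_0$, which $L$ also kills.
\item[$\rho_2$:] By \eqref{super} and the inductive hypothesis, $L(\cu)=M(u)$. By \eqref{LM}, $L(v_1^2\cu)=M(u)$. So $L(\rho_2)=0$. Next, $b_2\rho_2=\theta(v_2^2-1)\cu$, and
\[
L(v_2^2\cu)=\kappa^{-1}L(v_2v_1\cu)=-\kappa^{-1}M(v_2\cu)=-\kappa^{-2}M(u)=L(\cu).
\]
The first three equalities use the case $\rho_1$, then \eqref{LM}, then the inductive hypothesis.
\item[$\rho_3$:] By Lemma~\ref{local}, it suffices to treat $(1\ot G)(v_1v_3+v_3v_1)(\cu\ot\cu)$ with $G$ undotted. By \eqref{LM}, the two terms contribute $M\bigl((1\ot G)v_3(\cu\ot\cu)\bigr)$ with opposite signs.
\end{itemize}
This completes Step 1. By \eqref{top}, it shows that $\omega$ kills every closed instance of weight at most $k$ which has a dot above the relator.

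\emph{Step 2: $\omega(x)=0$ for $x=F(\rho\ot u^m)$ of weight $k$, with $F$ undotted.}
\begin{itemize}
\item[$\rho_0$:] Here $x=\ca v_1\cu\,Fu^m$, so \eqref{def1} applies.
\item[$\rho_1$:] Write $F=\CA(1_2\ot F')$ and $y=F'u^m$. Sliding the crossing around $\CA$ gives $x=\ca v_1(t^{-1}-\beta^{-1})y$. By Proposition~\ref{span} and Step 1, we may take $y=\cu$ or $y=u$. Then $\omega(x)=0$ by \eqref{def1} or \eqref{def2}.
\item[$\rho_2$:] Write $F=\ca(1\ot F')$ and $h=\cu\ot u^m$. Then $x=\ca v_1(1\ot F')v_1h-\ca(1\ot F')h$, so \eqref{def3} applies.
\item[$\rho_3$:] Writing $F=\CA(1_2\ot F')$ gives $x=\CA Zy$ with $y\in\cP_{k-2}(0,4)$. By Proposition~\ref{span} and Step 1, we may take $y\in\cB_4$ with $|y|\le k-2$. Since $c_jv_1=v_2c_j$ for $j\ge3$, there are four possibilities.
\begin{enumerate}
\item $y=v_py'$ with $p\in\{1,2\}$. We have $Zv_1-v_1Z=v_2v_1^2-v_1^2v_2$, and likewise with $1$ and $2$ exchanged. So, by the case $\rho_2$, we may replace $x$ by $\CA v_pZy'$. Now Step 1 applies.
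\item $y=\cu\ot y'$. Use $Z\cu\approx0$.
\item $y=\CU$. Both terms of $x$ are instances of $\rho_0$.
\item $y=t_2(\cu\ot\cu)$. Rotating $v_3$ around the inner cap gives
\[
x=\CA t_2\zeta=\theta^{-1}\CA\zeta\approx\theta^{-1}\kappa\,\CA Z(\cu\ot\cu)\approx0 .
\]
\end{enumerate}
\end{itemize}
By \eqref{inst}, the two steps cover every closed instance of weight $k$.
\end{proof}

\subsection{Linear independence}

Specialize to $q=e^{i\sigma s}$ with $0<s<\pi/2$. Then $\delta=1+\cot s>0$, $|\theta|=1$ and $\bar z=-z$. Reflection in a horizontal line sends $t\mapsto t^{-1}$, $\cu\leftrightarrow\ca$ and $v\mapsto v$. Combined with complex conjugation, it preserves the defining relations, so it gives an anti-involution $\dagger$ of $CW_q$. By Proposition~\ref{consistent}, $\langle x,y\rangle=x^\dagger y\in\C$ is a Hermitian form on $H_n=\Hom_{CW_q}(0,n)$. The operators $t_j$ and $v_j$ are isometries of this form.

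\begin{proposition}\label{positive}
If $n$ is even and $\delta>2(n-2)$, then the form on $H_n$ is positive definite and $\cB_n$ is a basis.
\end{proposition}

\begin{proof}
We induct on $n$, starting from $H_0=\C$. Consider the operators $c_p^\dagger v_1^ac_j$ on $H_{n-2}$. For $p=j$, such an operator is $\delta$ if $a=0$, and $0$ if $a=1$. For $p<j$, the braid relations give
\[
c_p^\dagger v_1^ac_j=t_{j-3}\cdots t_1\,(\ca v_1^at_2\cu)\,t_1^{-1}\cdots t_{p-2}^{-1}.
\]
Here $\ca t_2\cu=\theta$ and $\ca v_1t_2\cu=\kappa^{-1}\ca t_2v_3\cu=\kappa^{-1}\theta v_1$. So these operators are unitary, and so are their adjoints, which are the operators with $p>j$.

By Proposition~\ref{span}, any $x\in H_n$ is a sum $\sum_{a,j}v_1^ac_jx_{a,j}$ with $x_{a,j}\in H_{n-2}$. The Cauchy--Schwarz inequality in $H_{n-2}$ gives
\[
\langle x,x\rangle\ \ge\ \delta\sum_{a,j}\|x_{a,j}\|^2-\sum_{p\ne j}\sum_{a,a'}\|x_{a,p}\|\,\|x_{a',j}\|\ \ge\ \bigl(\delta-2(n-2)\bigr)\sum_{a,j}\|x_{a,j}\|^2 .
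\]
Thus the form is positive definite, and $x=0$ only if every $x_{a,j}$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
Bending legs identifies $\End_{CW}(n)$ with $\Hom_{CW}(0,2n)$, which is spanned by $\cB_{2n}$. By Proposition~\ref{positive}, the coefficients of an $R_0$-linear relation among the members of $\cB_{2n}$ vanish at $q=e^{i\sigma s}$ for all small $s>0$. They are therefore zero, and $\cB_{2n}$ is a basis. A presentation by generators and relations commutes with extension of scalars, which gives the remaining statements.
\end{proof}

\section{Connecting with the Module Categories}\label{modules}

This section proves Theorem~\ref{embed}. We use two standard facts. Give $\cC$ the pivotal structure in which $V$ is symmetrically self-dual.

\emph{The BMW description of $\cC$} \cite{Fi,TW,BB,MPS}. There is a ribbon functor $\K\to\cC$ sending the strand to $V$, and every simple object is a summand of a tensor power of $V$. We have $V^{\ot2}=\mathbf 1\oplus V_{(2)}\oplus V_{(1,1)}$, and $t$ acts on the last two summands by $q$ and $-q^{-1}$. In type C the functor is full. For $\mathfrak{so}_N$, the idempotent $P$ has trace $1$, kills cups and satisfies $Pt_j=-q^{-1}P$. Its image is $S^*S$ for some $S:V^{\ot N}\to\mathbf1$, and $S$ and the tangles generate all morphisms between tensor powers of $V$.

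\emph{Extensions of vertex algebras} \cite{KO,HKL,CKM}. Let $\cF=A\oplus B$ be the free fermion vertex superalgebra generated by $W$ in weight $\frac12$. It is an algebra in $\cC$, with multiplication induced by the vertex operators. So the product of two subobjects is spanned by the products $a_{(n)}a'$ of their elements. The category $\cC_A$ is a spherical fusion category, and the free module functor is pivotal.\footnote{In type C our pivotal structure differs from the positive one by the action of $-1\in Sp(V)$. This element acts trivially on $\cF$, so the twist of $A$ remains trivial.} The odd part $B$ is an invertible local module, and it is the fermion which is condensed in $\cC_A/\gamma$.

By definition, an odd morphism $Y\to Y'$ in $\cC_A/\gamma$ is an $A$-module map $Y\to Y'\ot_AB$. So for the free module $X=V\ot A$ we have
\[
\Hom_{\cC_A/\gamma}(X^{\ot m},X^{\ot n})=\Hom_\cC(V^{\ot m},V^{\ot n}\ot\cF).
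\]
One composes and tensors these morphisms by leading the $\cF$-strands to the right, behind the $V$-strands, and multiplying them.

\subsection{Defining the functor}
The submodule of $\cF$ generated by $W$ is the summand of $V^{\ot2}$ on which $t=\beta$. Let $\psi:V^{\ot2}\to\cF$ be a projection onto it, and define an odd endomorphism $v$ of $X$ by $\ca v_1=\psi$. (Half Braid) holds by naturality of the braiding. Then $\ca v_2=\ca t^{-1}v_1t=\theta\beta\,\ca v_1$, which is (Rotate) with its legs bent.

The two nontrivial summands of $V^{\ot2}$ have conformal weights $\frac12$ and, in the three rows respectively, $\frac r{2r+2}$, $\frac{r+2}{2r+2}$ and $\frac N{2N-4}$. These are not integers, so neither summand occurs in $A$. Hence $X$ is simple in $\cC_A$. The nonzero map $v:X\to X\ot_AB$ is therefore invertible, and $v^2$ is a nonzero scalar. Rescaling $\psi$ gives (Cancel). For $\mathfrak{so}_N$, (Braid) and (Split) already hold in $\cC$. This defines $\Phi$.

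\subsection{Fullness}
Let $\psi^{(k)}:V^{\ot2k}\to\cF$ be $\psi^{\ot k}$ followed by multiplication. It is the image under $\Phi$ of a composite of $k$ dotted caps. Since $W$ generates $\cF$, the images of the $\psi^{(k)}$ sum to $\cF$. By semisimplicity of $\cC$, every morphism $V^{\ot n}\to\cF$ is then a finite sum $\sum_k\psi^{(k)}T_k$ with $T_k:V^{\ot n}\to V^{\ot2k}$. Each $T_k$ lies in the image of $\Phi$, by the description of $\cC$. Bending legs, we see that $\Phi$ is full.

\subsection{Faithfulness}
We first check that $\End_\cE(0)$ is spanned by the empty diagram. In type C this is Proposition~\ref{span}. For $\mathfrak{so}_N$, use (Braid) to move all vertices $S$ to the top of a closed diagram, and (Split) to remove them in pairs. It remains to evaluate $Sx$ for $N$ even and $x\in\cB_N$. We claim that $Sx=0$.

Since $SS^*=\operatorname{tr}P=1$, we have $S=SP$. So $S$ kills cups and absorbs each crossing $t_j$ with a factor $-q^{-1}$. Now $x$ is a braid applied to a tensor product of copies of $\cu$ and $u$. Hence $Sx$ is a multiple of $Su^{N/2}$. The super interchange law gives $t_2t_1t_3t_2(u\ot u)=-u\ot u$, so $(1+q^{-4})Su^{N/2}=0$. As $q^4\ne-1$ for $N\ge5$, the claim follows.

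Thus $\Phi$ identifies $\End_\cE(0)$ with $\C$. A morphism $x:0\to n$ is negligible exactly when $yx=0$ for all $y:n\to0$. By fullness, this says that $\Phi(x)$ composes to zero with every morphism $X^{\ot n}\to A$. By semisimplicity of $\cC_A$, this means that $\Phi(x)=0$. (For odd $x$, apply this argument to $v_1x$.) So $\Phi$ induces a fully faithful functor on $\overline\cE$, and likewise on $\overline{\cE[0]}$.

Finally, every $A$-module is a summand of a free module, and hence of a sum of tensor powers of $X$. So $\Phi$ is dominant, and both induced functors become equivalences after applying $Ab$. This proves Theorem~\ref{embed}. \qed

\begin{remark}
The definition of $SCW_N(q)$ in \cite{B} has two further relations: sphericality, and a relation (Pedals) prescribing the value of $Su^{N/2}$. The argument above shows that both follow from the others, and that this value is zero.
\end{remark}

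\begin{thebibliography}{MPS}

\bibitem[BB]{BB} A. Beliakova and C. Blanchet, \emph{Modular categories of types B, C and D}, arXiv:math/0006227.

\bibitem[Be]{Be} G. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

\bibitem[B]{B} A. Bergquist, \emph{Clifford BMW categories and conformal embeddings of types B C and D}, arXiv:2611.07221.

\bibitem[BE]{BE} J. Brundan and A. Ellis, \emph{Monoidal supercategories}, Comm. Math. Phys. 351 (2017), 1045--1089.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, \emph{Tensor categories for vertex operator superalgebra extensions}, arXiv:1705.05017.

\bibitem[ES]{ES} C. Edie-Michell and N. Snyder, \emph{Interpolation categories for conformal embeddings}, arXiv:2503.13641.

\bibitem[Fi]{Fi} M. Finkelberg, \emph{An equivalence of fusion categories}, Geom. Funct. Anal. 6 (1996), 249--267; erratum, ibid. 23 (2013).

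\bibitem[GRS]{GRS} M. Gao, H. Rui and L. Song, \emph{A basis theorem for the affine Kauffmann category and its cyclotomic quotients}, arXiv:2006.09626.

\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov Jr. and J. Lepowsky, \emph{Braided tensor categories and extensions of vertex operator algebras}, arXiv:1406.3420.

\bibitem[Ka]{Ka} L. Kauffman, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. 318 (1990), 417--471.

\bibitem[KO]{KO} A. Kirillov Jr. and V. Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. 171 (2002), 183--227.

\bibitem[LM]{LM} W. B. R. Lickorish and K. Millett, \emph{A polynomial invariant of oriented links}, Topology 26 (1987), 107--141.

\bibitem[Li]{Liu} Z. Liu, \emph{Yang-Baxter relation planar algebras}, arXiv:1507.06030.

\bibitem[MPS]{MPS} S. Morrison, E. Peters and N. Snyder, \emph{Knot polynomial identities and quantum group coincidences}, arXiv:1003.0022.

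\bibitem[Mo]{Mo} H. R. Morton, \emph{A basis for the Birman-Wenzl algebra} (based on joint work with A. J. Wassermann), arXiv:1012.3116.

\bibitem[TW]{TW} I. Tuba and H. Wenzl, \emph{On braided tensor categories of type BCD}, arXiv:math/0301142.

\end{thebibliography}

\end{document}
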